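# A short proof of the Frieze–Melsted theorem on matchings in random bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let each of $n$ left vertices choose $d\ge3$ random right neighbours. Frieze and Melsted proved that, with high probability, the core of this graph has a matching that saturates its smaller side. This determines the matching number and the load threshold of cuckoo hashing. We prove their theorem by a single union bound, which treats all $d\ge 3$, all ratios of the two sides and all sizes of Hall violator together. The bound is summed by the binomial theorem. It rests on one inequality, which follows by comparing the coefficients of two power series.

## 1. Statement and background

Fix $d\ge3$. Take $N=dn$ *points*, split into $n$ *groups* of size $d$. A map $h$ from the points to $[m]$ defines a bipartite multigraph. Its left vertices are the groups, its right vertices are $1,\dots,m$, and each point $x$ is an edge from its group to $h(x)$. As in [FM], we use two models.

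- In $G(n,m)$, the map $h$ is uniformly random.
- In $\Gamma(n,m)$, defined for $1\le m\le N/2$, the map $h$ is uniform among those giving every right vertex degree at least two.

Write $\mu$ for the matching number, and "whp" for "with probability tending to one". The substance of [FM] is the following result, Theorem 12 of the arXiv version. We state it with a uniform error bound.

**Theorem 1.** For all $1\le m\le dn/2$,
$$\mathbb P\big(\mu(\Gamma(n,m))<\min\{n,m\}\big)=O(n^{-1/2}),$$
where the implied constant depends only on $d$.

*Peeling*, or Phase 1 of the Karp–Sipser algorithm, repeatedly matches a right vertex of degree one to its neighbour and deletes both. Suppose that on $G=G(n,m)$ it stops after $\tau$ steps. Deleting isolated vertices then leaves the *core* $\Gamma_1$, with sides $L_1$ and $R_1$. The core does not depend on the order of the steps, and
$$|L_1|=n-\tau,\qquad \mu(G)=\tau+\mu(\Gamma_1).$$

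Let $z_1>0$ solve $e^{z_1}-1=(d-1)z_1$. For $\alpha>0$, put
$$\alpha_1=\frac{z_1}{d(1-e^{-z_1})^{d-1}},\qquad g(x)=\Big(\frac{x}{\alpha d}\Big)^{1/(d-1)}+e^{-x}-1,$$
and let $z^*$ be the largest nonnegative zero of $g$. Part (a) below is the main theorem of [FM], their Theorem 3. Part (b) is their Theorem 2, with a correction at the endpoint explained in Section 5.

**Theorem 2.** Let $n/m\to\alpha\in(0,\infty)$.

(a) If $\alpha>\alpha_1$, then $z^*>0$ and whp
$$\tau\sim n\Big(1-\Big(\frac{z^*}{\alpha d}\Big)^{d/(d-1)}\Big),\qquad |R_1|\sim m\big(1-(1+z^*)e^{-z^*}\big),$$
$$\mu(\Gamma_1)=\min\{|L_1|,|R_1|\}.$$

(b) If $\alpha\le\alpha_1$, then whp $\mu(G)=n$. If $\alpha<\alpha_1$, then whp also $\tau=n$.

### Previous proofs

The size of the core is classical [LMSS, Mo, DeM]. The difficulty lies in its matching number, for which there have been three approaches.

**Counting Hall violators.** Frieze and Melsted [FM] count violators on each side separately. They distinguish $d=3$, $4$, $5$ and $d\ge6$, and split the parameters into many ranges that are settled by numerical evaluation. Two further counting arguments pass from $m\approx n$ to general $m$. Fountoulakis and Panagiotou [FP] independently found the threshold for $\mu(G)=n$ by bounding the number of dense subgraphs of the core.

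**Linear algebra.** The threshold also follows from that of random XORSAT [DuM, DGM+, PS]. Pittel and Sorkin [PS] prove full row rank over $\mathbb F_2$ in the core model when $m-n\to\infty$ and $\liminf n/m>2/d$. Coja-Oghlan, Kang, Krieg and Rolvien [CKKR] give a simplified proof of the XORSAT threshold, using pinning, warning propagation and a moment computation. The rank above the threshold is the subject of [CR], whose text I have not seen. Binary rank alone cannot give Theorem 1: for even $d$ the columns sum to zero, so the rank is always less than $m$.

**Local weak convergence.** The most conceptual proofs are those of Bordenave, Lelarge and Salez [BLS] and Lelarge [Le]. They analyse Gibbs measures on infinite trees, and obtain the threshold and the value of $\mu(G)$ up to $o(n)$. That error is too large to give the exact identity for $\mu(\Gamma_1)$.

I know of no proof other than [FM] of the exact identity over the whole range, including square cores.

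### What is new

The contribution is the proof of Theorem 1 in Sections 2 and 3. Like [FM], it counts minimal Hall violators using truncated Poisson variables. Like [FM] and [PS], it uses Chernoff bounds with free parameters.

The new ingredients are an explicit choice of those parameters and Lemma 1, which shows that this choice always works. They replace the optimisation, the numerical evaluations and the cases in $d$. The resulting bound is uniform in $m$.

For completeness, Section 4 derives the size of the core by the method of Janson and Luczak [JL]. The proofs of both theorems therefore use only textbook facts.

## 2. Two lemmas

In Sections 2 and 3, implied constants depend only on $d$. We use two standard facts about probability mass functions on the integers.

- A convolution of log-concave mass functions is log-concave.
- If the likelihood ratio $p'/p$ is nondecreasing (the value $\infty$ is allowed), then $p'$ stochastically dominates $p$. In particular, $p'$ has strictly larger mean unless $p'=p$.

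A *truncated Poisson* variable $X$ with parameter $z\ge0$ has
$$\mathbb P(X=i)\propto z^{i-2}/i!\qquad(i\ge2).$$
For $z=0$ this means $X\equiv2$. The law is log-concave. Its mean is continuous in $z$ and is at least $z$. Hence every mean in $[2,\infty)$ occurs, and the set $\{z:\mathbb EX\le d\}$ is compact. Write $\phi(v)=\mathbb Ev^X$.

**Lemma 1.** There is $\varepsilon=\varepsilon(d)>0$ such that, whenever $\mathbb EX\le d$, $0<v<1$ and $s=v/(d-1)$,
$$\phi(v)+\frac{1-v}{1+s}\,\phi(1+s)\le1-\varepsilon v^2(1-v).$$

*Proof.* Put $Y=X-1$ and $T_j=\mathbb P(Y\ge j)$. We first show that
$$\sum_{i\ge j}T_i\le(d-1)T_j\qquad(j\ge1).\tag{1}$$
This is clear if $z=0$. For $z>0$ it is the familiar fact that a log-concave law has decreasing mean residual life. Indeed, the mass function of $Y-j$ given $Y\ge j$ has successive ratios $z/(j+2),\,z/(j+3),\dots$, and each of these strictly decreases with $j$. By the likelihood ratio comparison, so does
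$$1+\mathbb E(Y-j\mid Y\ge j)=\sum_{i\ge j}T_i/T_j .$$
At $j=1$ this equals $\mathbb EY\le d-1$. So (1) holds, and it is strict when $z>0$ and $j\ge2$.

There are exactly $\binom Yj$ integer chains $j\le i_1\le\dots\le i_j\le Y$. Take expectations and apply (1) $j$ times, innermost sum first:
$$\mathbb E\binom Yj=\sum_{j\le i_1\le\dots\le i_j}T_{i_j}\le(d-1)^jT_j .$$
Thus $\delta_j:=T_j-(d-1)^{-j}\,\mathbb E\binom Yj\ge0$ for all $j\ge1$.

If $z>0$, then $\delta_2>0$. If $z=0$, then $\delta_1=1-1/(d-1)>0$, because $d\ge3$. By continuity and compactness, $\delta_1+\delta_2\ge\varepsilon$ for some $\varepsilon=\varepsilon(d)>0$. Therefore
$$\frac{1-\phi(v)}{1-v}-\frac{\phi(1+s)}{1+s}=\mathbb E\sum_{j=0}^{Y}v^j-\mathbb E(1+s)^Y=\sum_{j\ge1}\delta_jv^j\ge\varepsilon v^2 .$$
Multiplying by $1-v$ proves the lemma. ∎

For a geometric $Y\ge1$ with mean $d-1$, (1) is an equality and every $\delta_j$ vanishes. This equality case is the source of the choice $s=v/(d-1)$.

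Now fix $n$ and $m$, put
$$M=\max\{n,m\},$$
and choose $X$ with mean $N/M\in[2,d]$. Let $D_c$ be the total degree of the right vertices $1,\dots,c$ in $\Gamma(n,m)$.

**Lemma 2.** For $1\le c\le m$, $0\le k\le N$ and $0<v<w$,
$$\mathbb P(D_c\le k)\le O(\sqrt n)\,\frac{\phi(v)^c\,\phi(w)^{M-c}}{v^k\,w^{N-k}}.$$

*Proof.* Let $X_1,X_2,\dots$ be independent copies of $X$, with partial sums $\Sigma_j$. The number of maps with right degrees $k_1,\dots,k_m$ is $N!/\prod k_i!$. So the right degrees of $\Gamma(n,m)$ are distributed as $(X_1,\dots,X_m)$ given $\Sigma_m=N$. We claim that
$$\mathbb P(D_c\le k)=\mathbb P(\Sigma_c\le k\mid\Sigma_m=N)\le\mathbb P(\Sigma_c\le k\mid\Sigma_M=N).\tag{2}$$

This is an instance of Efron's monotonicity theorem [Ef], and the proof is short. Let $q$ be the log-concave mass function of $\Sigma_m-\Sigma_c$. Given $\Sigma_m=j$, the mass of $\Sigma_c$ at $i$ is proportional to $\mathbb P(\Sigma_c=i)\,q(j-i)$. The ratio $q(j+1-i)/q(j-i)$ is nondecreasing in $i$, so $\mathbb P(\Sigma_c\le k\mid\Sigma_m=j)$ is nonincreasing in $j$. The right side of (2) is an average of these probabilities over $j\le N$, which proves (2).

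On the event $\{\Sigma_c\le k,\ \Sigma_M=N\}$ we have $v^{\Sigma_c}w^{\Sigma_M-\Sigma_c}\ge v^kw^{N-k}$. By Markov's inequality, this event has probability at most $\phi(v)^c\phi(w)^{M-c}/(v^kw^{N-k})$. It remains to show that
$$\mathbb P(\Sigma_M=N)=\Omega(n^{-1/2}).\tag{3}$$

The mass function $p$ of $\Sigma_M$ is log-concave, with mean $N$ and variance $O(n)$. Let $\pi$ be the mass function on $\mathbb Z$ proportional to $e^{-(j-N)^2/n}$. Apply Jensen's inequality to the piecewise linear extension of $\log p$, as in [MP], and then use the nonnegativity of relative entropy:
$$\log p(N)\ge\mathbb E\log p(\Sigma_M)\ge\mathbb E\log\pi(\Sigma_M)=-\frac{\operatorname{Var}\Sigma_M}{n}-\log\sum_{j\in\mathbb Z}e^{-j^2/n}.$$
The right side is $-\frac12\log n-O(1)$, which gives (3). ∎

## 3. Proof of Theorem 1

**The union bound.** Suppose that $\mu<\min\{n,m\}$. By the deficiency form of Hall's theorem, some set $C$ of right vertices, with neighbourhood $\partial C$, satisfies
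$$|C|-|\partial C|>m-\min\{n,m\}=M-n.$$
Choose $C$ minimal. Every group in $\partial C$ then has at least two neighbours in $C$, since otherwise its only neighbour could be removed from $C$.

Put $c=|C|\ge1$ and $k=|h^{-1}(C)|$. Then $h^{-1}(C)$ belongs to the family $\mathcal S(c,k)$ of all $k$-sets of points that

- meet no group in exactly one point, and
- miss at least $M-c+1$ groups.

Also $2c\le k<N$, because all right degrees are at least two and at least one group is missed.

For a fixed $C$, the set $h^{-1}(C)$ is uniform given its size, by symmetry. Hence the failure probability is at most $\sum_{0<k<N}E_k$, where
$$E_k=\sum_{1\le c\le\min\{m,k/2\}}\binom mc\,\mathbb P(D_c=k)\,\frac{|\mathcal S(c,k)|}{\binom Nk}.\tag{4}$$

**The parameters.** Fix $k$, and put $\gamma=k/N$ and $\ell=\min\{k,N-k\}$. For $0<v<1$, define
$$s=\frac v{d-1},\qquad t=\frac{s}{1-v+s},\qquad\lambda=\frac{1+s}{1-v}.$$
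As $v$ runs from $0$ to $1$, the product $tv$ runs continuously from $0$ to $1$. Choose $v$ so that $tv=\gamma$. Substitution gives
$$(1-t)(1+s)=1-\gamma,\qquad\lambda=1+\frac{d\,t}{1-t}.\tag{5}$$
Since $1-v+s\ge1/(d-1)$, we have $t\le v$ and $1-t\le(d-1)(1-v)$. Consequently
$$t^2\le\gamma\le v^2,\qquad\lambda^{-1}\le1-v\le1-\gamma\le d(1-v).\tag{6}$$

**Counting $\mathcal S(c,k)$.** Form a random set $U$ by selecting each point independently with probability $t$, and then discarding every point that is the only one selected in its group. By (5), $U$ misses a given group with probability
$$(1-t)^d+d\,t(1-t)^{d-1}=\lambda(1-t)^d.$$
So a set $S\in\mathcal S(c,k)$ that misses $a$ groups has $\mathbb P(U=S)=t^k(1-t)^{N-k}\lambda^a$. As $a\ge M-c+1$ and $\lambda>1$,
$$|\mathcal S(c,k)|\le\frac{\lambda^{-1}\,\mathbb P(U\in\mathcal S(c,k))}{t^k(1-t)^{N-k}\lambda^{M-c}}.\tag{7}$$

We bound the two factors of the numerator. First, $\lambda^{-1}\le(N-k)/N$ by (6). Second, a set in $\mathcal S(c,k)$ has at least $2c$ points in at most $c-1$ groups. It therefore has at least four points in some group, or at least three in each of two groups. By (6),
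$$\mathbb P(U\in\mathcal S(c,k))=O(nt^4+n^2t^6)=O(k^3/n).$$
Both factors are also at most $1$, so the numerator of (7) is $O(\ell^3/n)$.

**Summing.** Insert (7) and Lemma 2, with $w=1+s$, into (4), and use $\binom mc\le\binom Mc$. Since $tv=\gamma$ and $(1-t)(1+s)=1-\gamma$,
$$E_k\le\frac{O(\ell^3n^{-1/2})}{\binom Nk\gamma^k(1-\gamma)^{N-k}}\ \sum_{c=0}^M\binom Mc\phi(v)^c\Big(\frac{\phi(1+s)}{\lambda}\Big)^{M-c}.$$
The denominator is $\Omega(\ell^{-1/2})$ by Stirling's formula. By the binomial theorem, Lemma 1 and (6), the sum equals
$$\Big(\phi(v)+\frac{1-v}{1+s}\,\phi(1+s)\Big)^M\le e^{-\varepsilon v^2(1-v)M}\le e^{-\varepsilon\gamma(1-\gamma)n/d}\le e^{-\varepsilon\ell/(2d^2)}.$$
Each value of $\ell$ arises from at most two values of $k$. Hence
$$\sum_kE_k\le O(n^{-1/2})\sum_{\ell\ge1}\ell^{7/2}e^{-\varepsilon\ell/(2d^2)}=O(n^{-1/2}).\qquad∎$$

## 4. Proof of Theorem 2

### The core is uniform

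Condition on $L_1\neq\emptyset$, on $R_1$, and on the values of $h$ outside the groups of $L_1$. Every peeling step uses a right vertex outside $R_1$. Replace $h$ on the groups of $L_1$ by any other map into $R_1$ that takes each value at least twice. The same peeling steps remain valid, and peeling stops after them.

Thus, given its sides, $\Gamma_1$ is distributed as $\Gamma(|L_1|,|R_1|)$. By Theorem 1,
$$\mathbb P\big(\mu(\Gamma_1)\ne\min\{|L_1|,|R_1|\}\ \big|\ L_1,R_1\big)=O(|L_1|^{-1/2}).\tag{8}$$
It remains to find the sizes of the two sides.

### Following the peeling

We adapt [JL]. Error terms here hold in probability, uniformly in the step number $i$.

Choose $h$ first, and give the points independent uniform labels in $[0,1]$. Then form the groups one at a time. In step $i=1,\dots,n$:

1. Remove the first remaining point that is the only remaining point at its right vertex. If there is none, remove the first remaining point. Here "first" refers to a fixed order, independent of the labels.
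2. Remove the $d-1$ remaining points with the largest labels. Let $p_i$ be the smallest of these labels, with $p_0=1$.

The $d$ removed points form a group. By induction, given $h$, the groups so far and $p_1,\dots,p_i$, the remaining labels are independent and uniform on $[0,p_i]$. So rule 2 always picks uniformly random partners, and the resulting partition is uniform and independent of $h$. The procedure therefore generates $G$, up to the names of the groups, and its first $\tau$ steps are peeling steps.

The maximum of $j$ independent uniform variables on $[0,p]$ is distributed as $pe^{-\xi/j}$, where $\xi$ is standard exponential. Hence
$$-\log p_i=\sum_{N-di<j<N,\ d\nmid j}\xi_j/j,$$
with independent standard exponentials $\xi_j$. For $i/n$ bounded away from $1$, this sum has mean $\frac{d-1}d\log\frac n{n-i}+o(1)$ and variance $O(1/n)$. Chebyshev's inequality and the monotonicity of $p_i$ give, uniformly in $0\le i\le n$,
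$$\alpha d\,p_i=x_i+o(1),\qquad x_i:=\alpha d\,(1-i/n)^{(d-1)/d}.$$

Call a right vertex *$p$-heavy* if at least two of its points have labels below $p$. The number of such points at a given vertex is asymptotically Poisson with mean $x=\alpha dp$. So there are
$$m\big(1-(1+x)e^{-x}\big)+o(m)$$
$p$-heavy vertices, and they carry
$$mx(1-e^{-x})+o(m)$$
points with labels below $p$. Indeed, resampling one point changes either count by $O(1)$, so both variances are $O(n)$. Both counts are monotone in $p$, so the estimates are uniform in $p$.

Let $i\le\tau$. After step $i$, all remaining labels are below $p_i$. A point with label below $p_i$ can have been removed only by rule 1, when it was alone at its vertex. So the right vertices of remaining degree at least two are exactly the $p_i$-heavy ones, and they retain all their points with labels below $p_i$. In particular,
$$|L_1|=n\Big(\frac{x_\tau}{\alpha d}\Big)^{d/(d-1)},\qquad|R_1|=m\big(1-(1+x_\tau)e^{-x_\tau}\big)+o(m).\tag{9}$$
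Moreover, the number of right vertices of degree one after step $i\le\tau$ is
$$d(n-i)-mx_i(1-e^{-x_i})+o(m)=m\,x_i\,g(x_i)+o(m).\tag{10}$$
This number vanishes at $i=\tau$. As $g(0)=0$, it follows that $x_\tau$ is within $o(1)$ of a zero of $g$.

For $x>0$, the sign of $g(x)$ is that of $A(x)-\alpha$, where
$$A(x)=\frac{x}{d(1-e^{-x})^{d-1}},\qquad(\log A)'(x)=\frac1x-\frac{d-1}{e^x-1}.$$
Since $(e^x-1)/x$ is strictly increasing, $A$ strictly decreases to its minimum $A(z_1)=\alpha_1$ and then strictly increases to infinity.

### The case $\alpha>\alpha_1$

Here $g(z_1)<0$, and $z^*$ is the only zero of $g$ above $z_1$. Also $z^*<\alpha d=x_0$, since $g>0$ on $[\alpha d,\infty)$.

Whp $x_\tau>z_1$. Otherwise some $i\le\tau$ would have $x_i=z_1+o(1)$, making (10) negative. Thus $x_\tau=z^*+o(1)$, and (8) and (9) prove part (a).

### The case $\alpha<\alpha_1$

The only zero of $g$ is $0$, so $|L_1|=o(n)$. A core with $k$ left vertices has at most $dk/2$ right vertices. For a small constant $\eta>0$, a union bound gives
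$$\mathbb P(1\le|L_1|\le\eta n)\le\sum_{1\le k\le\eta n}\binom nk\binom m{\lfloor dk/2\rfloor}\Big(\frac{dk}{2m}\Big)^{dk}\le\sum_{1\le k\le\eta n}\big(K\sqrt{k/n}\big)^k=o(1),\tag{11}$$
where $K=K(\alpha,d)$. So whp the core is empty and $\mu(G)=\tau=n$.

### The case $\alpha=\alpha_1$

Now $x_\tau$ is within $o(1)$ of $0$ or of $z_1$. The first alternative is handled by (11). In the second, (9) and $g(z_1)=0$ give
$$\frac{|L_1|}{|R_1|}=\frac{z_1(e^{z_1}-1)}{d(e^{z_1}-1-z_1)}+o(1)=\frac{(d-1)z_1}{d(d-2)}+o(1).$$
This limit is less than $1$. Indeed, $e^{z_1/2}-e^{-z_1/2}>z_1$ gives $d-1=(e^{z_1}-1)/z_1>e^{z_1/2}$, and hence
$$\frac{d(d-2)}{d-1}=(d-1)-\frac1{d-1}>e^{z_1/2}-e^{-z_1/2}>z_1.$$
By (8), whp $\mu(G)=\tau+|L_1|=n$. This completes part (b). ∎

## 5. Two remarks on the statements

**The endpoint.** Theorem 2 of [FM] also asserts that whp $\tau=n$ when $\alpha=\alpha_1$. That assertion is false. Dembo and Montanari [DeM] show that for $m=\lfloor n/\alpha_1\rfloor$, the probability of a core of linear size tends to a limit strictly between $0$ and $1$. The assertion $\mu(G)=n$ does hold at the endpoint, as proved above.

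**Simple graphs.** Both theorems remain true when parallel edges are forbidden, provided $n=O(m)$ in Theorem 1, as is the case in [FM]. Every simple graph arises from exactly $(d!)^n$ maps. It therefore suffices that the probability of simplicity is bounded away from zero. For $G(n,m)$, this probability tends to $e^{-\alpha\binom d2}$.

For $\Gamma(n,m)$, take $X$ with mean $N/m=O(1)$. The proof of (3) gives $\mathbb P(\Sigma_m=N)=\Omega(n^{-1/2})$. Chebyshev's inequality gives $\sum_{i\le m}X_i^5=O(n)$ with probability $1-O(1/n)$. So whp the right degrees $k_i$ satisfy $\sum k_i^5=O(n)$.

By McKay's formula [Mc], given right degrees with maximum $o(N^{1/4})$, the probability of simplicity is
$$\exp\Big(-\frac{d-1}{2N}\sum_ik_i(k_i-1)+o(1)\Big).$$
When $\sum k_i^5=O(n)$, this formula applies and its value is bounded away from zero.
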